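# Sharp conditions for convergence of a particle method and for vacuum formation in one-dimensional viscous compressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karafyllis and Papageorgiou proved that a subsequence of their particle method converges to a vacuum-free weak solution of the compressible Navier–Stokes equations between two walls, under a size condition on the data. We prove that the whole sequence converges at rate $1/n$ for as long as a vacuum-free solution exists, and uniformly in time when that solution is global. We then determine when it is global. For pressure $\rho^\gamma$ with $\gamma>1$ and viscosity $\rho^\alpha$ with $\alpha\ge0$, all positive $W^{1,p}$ densities and $H^1_0$ velocities give global solutions if and only if $\alpha\le 1-1/p$. For every $\alpha>1$, vacuum forms in finite time from smooth, strictly positive data.

## 1. Introduction

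### 1.1 The problem and the scheme

Fix $L,m>0$ and $P,\mu\in C^2(0,\infty)$ with $P,P',\mu>0$. On $0<x<L$ consider
$$
\rho_t+(\rho v)_x=0,\qquad (\rho v)_t+(\rho v^2+P(\rho))_x=(\mu(\rho)v_x)_x,\qquad v|_{x=0,L}=0. \tag{1}
$$
For $2\le p\le\infty$ let
$$
\mathcal X_p=\Big\{(\rho^0,v^0)\in W^{1,p}\times H^1_0:\ \min\rho^0>0,\ \int_0^L\rho^0=m\Big\}.
$$
A *solution* on $[0,T]$ is a weak solution of the initial-boundary value problem such that $\rho$ takes values in a compact subset of $(0,\infty)$ and $v\in L^\infty(0,T;H^1_0)$. This class contains the weak solutions of [KP, Definition 1.2]. A solution is *strong* if also $\rho\in L^\infty H^1$ and $v_t\in L^2L^2$.

Let $\rho_*=m/L$ and $Q(\rho)=\rho\int_{\rho_*}^\rho (P(r)-P(\rho_*))r^{-2}dr$. Let $w=v+\mu(\rho)\rho^{-2}\rho_x$ be the effective velocity. The energy and the Bresch–Desjardins entropy are
$$
E=\int_0^L\big(\tfrac12\rho v^2+Q\big)dx,\qquad W=\int_0^L\big(\tfrac12\rho w^2+Q\big)dx .
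$$

We number the particles of [KP] from left to right. Put $h=m/n$, $0=x_0<\dots<x_n=L$, $v_0=v_n=0$ and $\rho_j=h/(x_j-x_{j-1})$. For $1\le i\le n-1$ the scheme is
$$
\dot x_i=v_i,\qquad h\dot v_i=\sigma_{i+1}-\sigma_i,\qquad \sigma_j=\mu(\rho_j)\frac{v_j-v_{j-1}}{x_j-x_{j-1}}-P(\rho_j). \tag{2}
$$
Initially $\int_0^{x_i}\rho^0=ih$ and $v_i=v^0(x_i)$. The approximations $\rho^{(n)},v^{(n)}$ are piecewise linear in $x$, with values $\rho_{\min(i+1,n)}$ and $v_i$ at $x_i$.

### 1.2 Previously known results

**The scheme.** Theorem 3.3 of [KP] treats data in $\mathcal X_\infty$ under a pressure hypothesis (A) and a condition (3.30) on the data. The latter is a smallness condition for the Saint-Venant system ($\alpha=1$, $\gamma=2$). The theorem gives convergence of a subsequence, without uniqueness or an error bound. Monotonicity of $W$ for the limit is obtained only under an additional convergence assumption. Error estimates for related Lagrangian difference schemes go back to Amosov–Zlotnik [AZ] and Hoff–Zarnowski [HZ].

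**Absence of vacuum.** For $P\propto\rho^\gamma$ and $\mu\propto\rho^\alpha$, large global strong solutions are known in the following cases.

* Mellet–Vasseur [MV]: on the line, for $\alpha<1/2$ and $H^1$ data.
* Haspot [H]: on the line, for $1/2<\alpha\le1$, $\gamma>\alpha+1/2$ and Lipschitz density.
* Constantin–Drivas–Nguyen–Pasqualotto [CDNP]: on the torus, for smooth data. They cover $1/2<\alpha\le1$ with $\gamma\ge2\alpha$, and $\alpha>1$ with $\alpha\le\gamma\le\alpha+1$ under a sign condition on the initial stress.
* Burtea–Haspot [BH]: on the line, for $\alpha>1/2$, $\gamma\ge\max(1,\alpha)$ and one-sided Lipschitz $w^0$. This includes all sufficiently smooth data.

For radial flows with $\alpha\le1$, see Lei–Liang [LL].

**Vacuum and singularities.** For $\alpha>1/2$, Li–Li–Xin [LLX] construct weak solutions on an interval that may contain vacuum, and show that any vacuum eventually disappears. The blow-up result of [CLY] starts from data containing vacuum, and that of [CLZ] concerns three-dimensional implosion. I know of no earlier example in which a solution of (1) with positive initial density reaches vacuum.

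### 1.3 New results

**Theorem A (convergence).** *Let $(\rho^0,v^0)\in\mathcal X_p$. There is $T^*\in(0,\infty]$ such that a solution on $[0,T]$ exists if and only if $T<T^*$. It is unique and strong, $\rho\in L^\infty(0,T;W^{1,p})$, and $E,W$ are absolutely continuous with*
$$
\dot E=-\int_0^L\mu v_x^2\,dx,\qquad \dot W=-\int_0^L\mu P'\rho^{-2}\rho_x^2\,dx. \tag{3}
$$

*(a) For each $T<T^*$ there are $C,n_0$ such that, for $n\ge n_0$, the scheme exists on $[0,T]$ and satisfies there*
$$
\|\rho^{(n)}-\rho\|_{L^2}+\|v^{(n)}-v\|_{L^2}\le \frac Cn,\qquad \|\rho^{(n)}-\rho\|_{L^\infty}\le \frac C{n^{1-1/p}}. \tag{4}
$$

*(b) If $T^*=\infty$, then $\rho+1/\rho$ is bounded uniformly in time, and $C,n_0$ are independent of $T$.*

*(c) If $T^*<\infty$, then $\rho+1/\rho$ is unbounded on $[0,T^*)\times[0,L]$. If also $\int_1^\infty\mu\rho^{-1}d\rho=\infty$, then $\rho$ is bounded, so $\inf\rho=0$.*

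Under the hypotheses of [KP, Theorem 3.3], Theorems 3.1 and 3.2 there bound $\rho_j^{\pm1}$ independently of $n$ and $t$. By (a) and (c), $T^*=\infty$. So in that setting we obtain uniqueness, the bound (4) for all $t\ge0$, and unconditional monotonicity of $W$. For $p=\infty$ the sup-norm rate is optimal, as a nonconstant affine $\rho^0$ shows at $t=0$.

The next two theorems say exactly when the size condition can be dropped. For general laws we assume
$$
\int_1^\infty\frac{\mu(\rho)}{\rho}\,d\rho=\infty,\qquad \sup_{0<\rho\le1}\frac{\rho P'(\rho)}{\mu(\rho)}<\infty. \tag{H}
$$
For power laws, (H) means $0\le\alpha\le\gamma$.

**Theorem B (general laws).** *Assume (H). Then $T^*=\infty$ for all data in $\mathcal X_\infty$ if and only if*
$$
\int_0^1\frac{\mu(\rho)}{\rho^2}\,d\rho=\infty .
$$

**Theorem C (power laws).** *Let $P=c_P\rho^\gamma$ and $\mu=c_\mu\rho^\alpha$, with $c_P,c_\mu>0$, $\gamma>1$ and $\alpha\ge0$. Let $2\le p\le\infty$. Then*
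$$
T^*=\infty\ \text{ for all data in }\mathcal X_p\quad\Longleftrightarrow\quad \alpha\le1-\frac1p .
$$
*If $\alpha>1$, there is a nonempty relatively open set of $C^1\times C^1$ data for which $T^*<\infty$, and the density tends to zero as $t\uparrow T^*$ at the wall $x=0$ and nowhere else.*

For the Saint-Venant system, the method therefore converges uniformly in time for all data in the class $\mathcal X_\infty$ of [KP]. For every $p<\infty$, however, a dry point can form from positive $W^{1,p}$ data.

The sufficiency halves of Theorems B and C adapt known $L^p$ estimates for the density gradient and effective velocity [JXZ, H]. The necessity halves are the main new ingredient.

## 2. Mass coordinates

For a solution, $y=\int_0^x\rho$ satisfies $y_t=-\rho v$. Hence $(t,x)\mapsto(t,y)$ is bi-Lipschitz onto $[0,T]\times[0,m]$. Define
$$
u=\frac1\rho,\qquad D=\rho\mu,\qquad \theta=\int^\rho\frac{\mu(r)}r\,dr,\qquad a=\frac{dP}{d\theta}=\frac{\rho P'}{\mu}>0 .
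$$
We regard $P,D,\theta$ as functions of $u$ when convenient. Note that $d\theta/du=-D$.

The weak formulation extends by density to Lipschitz test functions. Changing variables shows that it is equivalent to
$$
u_t=v_y,\qquad v_t=\sigma_y,\qquad \sigma=Dv_y-P=-\theta_t-P, \tag{5}
$$
with $x_y=u$ and $x_t=v$. From now on, unmarked integrals and norms are over $0<y<m$, and $\|\cdot\|=\|\cdot\|_2$. The mean of $u$ is $u_*=L/m$. With $\Phi(u)=\int_{u_*}^u(P(u_*)-P)\ge0$ we have
$$
E=\int\big(\tfrac12v^2+\Phi\big),\qquad W=\int\big(\tfrac12w^2+\Phi\big).
$$

For a strong solution, $\sigma\in L^2H^1$. Hence $v\in L^2H^2\cap H^1L^2$ and $u\in H^1(0,T;H^1)$, and both functions are continuous. Put
$$
z=\theta_y=w-v,\qquad \mathcal Lf=f_t-(Df_y)_y .
$$
Then (5) gives
$$
w_t=\mathcal Lv=-P_y=-az=a(v-w). \tag{6}
$$
Since $\frac d{dt}\int\Phi=\int vP_y$, we get $\dot E=-\int Dv_y^2$ and $\dot W=-\int az^2$. This is (3).

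With $A(t,y)=\int_0^ta\,d\tau$, equation (6) also gives
$$
w(t)=e^{-A(t)}w^0+\int_0^te^{A(\tau)-A(t)}a(\tau)v(\tau)\,d\tau . \tag{7}
$$
Thus $w(t,y)$ is a weighted average of $w^0(y)$ and the past values $v(\tau,y)$. In particular $u\in L^\infty W^{1,p}$. Moreover, $w$ and $z$ are continuous at $(t,y)$ whenever $w^0$ is continuous at $y$.

We use the following maximum principle, which is proved by multiplying by $f^+$ and integrating.

**(MP)** If $f\in L^2H^2\cap H^1L^2$, $f\le0$ on the parabolic boundary, and $\mathcal Lf\le0$ a.e. on $\{f>0\}$, then $f\le0$.

## 3. Estimates for the scheme

Let $u^h=1/\rho_j$ and $\sigma^h=\sigma_j$ on $I_j=((j-1)h,jh)$. Let $v^h$ be piecewise linear with $v^h(ih)=v_i$. Then
$$
q:=v^h_y=u^h_t,\qquad \sigma^h=D(u^h)q-P(u^h).
$$
For a step function $f$ put $[f]^2=h^{-1}\sum_{i=1}^{n-1}(f_{i+1}-f_i)^2$, so that $\operatorname{osc}f\le\sqrt m\,[f]$.

Initially $u^h$ consists of the cell averages of $u^0$, and $v^h$ interpolates $v^0$. Therefore $[u^h(0)]\le\|u^0_y\|$, $\|q(0)\|\le\|v^0_y\|$, and
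$$
\|u^h(0)-u^0\|+\|v^h(0)-v^0\|\le Ch,\qquad \|u^h(0)-u^0\|_\infty\le Ch^{1-1/p}. \tag{8}
$$

In this section $J\subset(0,\infty)$ is a compact interval containing $u_*$. Constants may depend on $J$ and the data, but not on $n$ or $T$.

**Lemma 1.** *If $u^h$ takes values in $J$ on $[0,T]$, then*
$$
\sup_{[0,T]}\big(\|q\|^2+[u^h]^2\big)+\int_0^T\big(\|v^h_t\|^2+\|q\|_\infty^2+\|u^h-u_*\|_\infty^2\big)dt\le C .
$$

*Proof.* Put $w_i=v_i+(\theta_{i+1}-\theta_i)/h$ for $1\le i\le n-1$. Then $h\dot w_i=-(P_{i+1}-P_i)$. Summation by parts gives the two identities of [KP]:
$$
\frac d{dt}\Big(\frac h2\sum v_i^2+\int\Phi(u^h)\Big)=-\int Dq^2,
$$
$$
\frac d{dt}\Big(\frac h2\sum w_i^2+\int\Phi(u^h)\Big)=-\frac1h\sum(P_{i+1}-P_i)(\theta_{i+1}-\theta_i).
$$
Hence
$$
\sup_{[0,T]}[u^h]^2+\int_0^T\big(\|q\|^2+[u^h]^2\big)dt\le C. \tag{9}
$$

Let $N^2=h\sum\dot v_i^2=[\sigma^h]^2$. Since $\int q=0$, the function $Dq=\sigma^h+P(u^h)$ vanishes or changes sign. It is therefore bounded by its oscillation, so
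$$
\|q\|_\infty\le C(N+[u^h]).
$$
Multiply the momentum equation in (2) by $\dot v_i$ and sum by parts:
$$
N^2+\frac12\frac d{dt}\int Dq^2=\frac12\int D_uq^3-\sum\dot v_i(P_{i+1}-P_i)\le\frac12N^2+C[u^h]^2+C\|q\|^4 .
$$
By (9) and Gronwall's lemma, $\sup\|q\|^2+\int_0^TN^2dt\le C$. Finally, $\|v_t^h\|\le N$ and $\|u^h-u_*\|_\infty\le\sqrt m\,[u^h]$. ∎

**Consistency.** For $y\in I_j$ define
$$
R^h=\int_0^yv^h-h\sum_{i<j}v_i=\int_{(j-1)h}^yv^h-\frac h2v_{j-1}.
$$
In distributions, $R^h_y=v^h-h\sum v_i\delta_{ih}$ and $\sigma^h_y=h\sum\dot v_i\delta_{ih}$. So the scheme solves (5) exactly, with a small additional stress. Under the hypothesis of Lemma 1,
$$
u^h_t=v^h_y,\qquad v^h_t=(\sigma^h+R^h_t)_y,\qquad \|R^h\|_\infty\le Ch,\qquad \int_0^T\|R^h_t\|^2dt\le Ch^2. \tag{10}
$$

**Lemma 2.** *Let $(u,v,g)$ and $(\tilde u,\tilde v,\tilde g)$ solve*
$$
u_t=v_y,\qquad v_t=(D(u)v_y-P(u)+g)_y
$$
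*on $[0,T]$. Assume that $u,\tilde u$ take values in $J$, that $v,\tilde v\in L^2H^1_0$, and that $g,\tilde g\in L^2L^2$. Write $\Delta f=\tilde f-f$, and suppose that*
$$
\Lambda=\int_0^T\big(\|v_y\|_\infty^2+\|u-u_*\|_\infty^2+\|\tilde u-u_*\|_\infty^2\big)dt<\infty .
$$
*Then*
$$
\sup_{[0,T]}\big(\|\Delta u\|^2+\|\Delta v\|^2\big)+\int_0^T\|\Delta v_y\|^2dt\le Ce^{C\Lambda}\Big(\|\Delta u(0)\|^2+\|\Delta v(0)\|^2+\int_0^T\|\Delta g\|^2dt\Big).
$$

*Proof.* Let $c_*=-P_u(u_*)>0$. Since $\Delta v\in L^2H^1_0$ and $\Delta v_t\in L^2H^{-1}$, we may test with $\Delta v$:
$$
\frac12\frac d{dt}\big(\|\Delta v\|^2+c_*\|\Delta u\|^2\big)+\int D(\tilde u)(\Delta v_y)^2=\int\Delta v_y\,\big(\Delta P+c_*\Delta u-v_y\Delta D-\Delta g\big).
$$
We have $|\Delta D|\le C|\Delta u|$ and
$$
|\Delta P+c_*\Delta u|\le C\big(|u-u_*|+|\tilde u-u_*|\big)|\Delta u| .
$$
Young's inequality and Gronwall's lemma finish the proof. ∎

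Taking $g=\tilde g=0$ shows that a strong solution is unique among all solutions.

## 4. Proof of Theorem A

**Step 1: error bounds and continuation.** Suppose a strong solution exists on $[0,T]$. We allow $T=0$, in which case it is just the datum. Choose a compact interval $J\subset(0,\infty)$ and $\delta>0$ with $[u-2\delta,u+2\delta]\subset J$ everywhere.

We claim that there are $C,n_0$ and $\tau>0$, depending only on $J$, $\delta$ and the data, with the following properties. The strong solution extends to $[0,T+\tau]$. For $n\ge n_0$ and $t\le T$, we have $u^h\in J$ and
$$
\|u^h-u\|+\|v^h-v\|\le Ch,\qquad \|u^h-u\|_\infty\le Ch^{1-1/p}. \tag{11}
$$

At first we let $C$ and $n_0$ depend also on the finite number
$$
\Lambda_T=\int_0^T\big(\|v_y\|_\infty^2+\|u-u_*\|_\infty^2\big)dt .
$$
As long as $u^h$ stays in $J$, the ODE can be continued. On this time interval, (8), (10) and Lemmas 1 and 2 give the first bound in (11).

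For the second bound, let $\Delta$ denote the scheme minus the solution. Let $Z$ be the function $\Delta\theta+\int_0^y\Delta v-R^h$ minus its spatial mean. By (5) and (10),
$$
Z_t=-\Delta P+\frac1m\int\Delta P .
$$
The first bound in (11), together with (10), gives $Z=\Delta\theta+O(h)$ and $\int\Delta P=O(h)$ uniformly. Also $\Delta P=\tilde a\,\Delta\theta$, where $\tilde a$ lies between the positive minimum and the maximum of $a$ on $J$. Thus
$$
Z_t=-\tilde aZ+O(h),
$$
and so $\|Z(t)\|_\infty\le\|Z(0)\|_\infty+Ch$. With (8), this proves the second bound in (11).

For large $n$ that bound is less than $\delta$, so $u^h$ cannot leave $J$ before time $T$. After time $T$, and while $u^h\in J$, Lemma 1 gives
$$
\|u^h(t)-u^h(T)\|_\infty\le C(J)\sqrt{t-T}.
$$
Hence $u^h$ stays in $J$ up to a time $T+\tau$, with $\tau=\tau(J,\delta)>0$.

Apply Lemma 2 to two different meshes. It shows that $(u^h,v^h)$ is Cauchy in $C([0,T+\tau];L^2)$ and that $v^h$ is Cauchy in $L^2H^1_0$. The limit solves (5). By Lemma 1 it is strong, and by uniqueness it extends the given solution.

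By lower semicontinuity, Lemma 1 also gives $\Lambda_T+\sup\|v_y\|\le C(J)$. The dependence on $\Lambda_T$ can therefore be removed, which proves the claim. By (7), we also have $\|u_y\|_p\le C(J)$.

**Step 2: the lifespan.** Let $T^*$ be the supremum of the existence times of strong solutions. Step 1 with $T=0$ gives $T^*>0$.

Suppose $T^*<\infty$. If $u$ stayed in a compact subset of $(0,\infty)$, Step 1 would extend the solution beyond $T^*$. So $\rho+1/\rho$ is unbounded. By uniqueness, no solution exists on $[0,T]$ for $T\ge T^*$.

The function $u$ takes the value $u_*$ at each time, so
$$
\|\theta-\theta(u_*)\|_\infty^2\le m\|z\|^2\le4m\big(E(0)+W(0)\big). \tag{12}
$$
This bounds $\rho$ when $\int_1^\infty\mu\rho^{-1}d\rho=\infty$, and proves (c).

**Step 3: bounds for all time.** Let $T^*=\infty$. The following argument is in the spirit of [LLX]. Put $\psi=\min(|u-u_*|,u_*/2)$. Its derivatives vanish a.e. where $|u-u_*|\ge u_*/2$, so
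$$
\psi_y^2\le C\min(1,a)z^2,\qquad \psi_t^2\le CDv_y^2 .
$$
By (3), $\|\psi_y\|$ is bounded, and both $\|\psi_y\|$ and $\|\psi_t\|$ lie in $L^2(0,\infty)$. Since $\psi(t,\cdot)$ has a zero, $\|\psi\|$ lies in $L^2(0,\infty)$ too. Hence $\|\psi\|\to0$, and
$$
\|\psi\|_\infty^2\le2\|\psi\|\,\|\psi_y\|\to0 .
$$
Thus $u\to u_*$ uniformly, and a single pair $J,\delta$ works in Step 1 for all $T$.

**Step 4: Eulerian variables.** Let $x^h=\int_0^yu^h$. By (11), $\|x^h-x\|_\infty\le Ch$. Write $\rho^E,v^E$ for the solution as functions of $x$.

For $y\in I_j$, the value $\rho^{(n)}(x^h(y))$ is a convex combination of $\rho_j$ and $\rho_{\min(j+1,n)}$. It differs from $1/u^h$ by at most $Ch[u^h]$ in $L^2$. By (11) and the Hölder continuity of $u$, it differs from $1/u^h$ by at most $Ch^{1-1/p}$ in $L^\infty$. Also $v^{(n)}\circ x^h=v^h$.

For $0\le\lambda\le1$, the map $x+\lambda(x^h-x)$ has $y$-derivative in $J$. Integrating along this family gives, for $f\in H^1(0,L)$,
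$$
\|f\circ x^h-f\circ x\|\le Ch\|f'\|_{L^2}.
$$
Apply this to $\rho^E$ and $v^E$. For the sup norm, use $\rho^E\in C^{0,1-1/p}$. Then (11) gives (4), with constants depending only on $J$, $\delta$ and the data. This proves (a) and (b). ∎

## 5. Absence of vacuum

Under (H), estimate (12) gives $0<a\le a_*$ on $[0,T^*)$. The constant $a_*$ depends on the data only through an upper bound for $E(0)+W(0)$.

**Proposition 3.** *Assume (H) and $\int_0^1\mu(\rho)\rho^{-2+1/p}d\rho=\infty$. Then $T^*=\infty$ for all data in $\mathcal X_p$.*

*Proof.* Let $2\le r\le p$ with $r<\infty$. Multiply the two equations in (6) by $|w|^{r-2}w$ and $|v|^{r-2}v$ respectively. This gives
$$
\frac1r\frac d{dt}\big(\|v\|_r^r+\|w\|_r^r\big)\le2a_*\big(\|v\|_r^r+\|w\|_r^r\big).
$$
Taking $r=p$, or letting $r\to\infty$ if $p=\infty$, we obtain
$$
\|v\|_p+\|w\|_p\le2e^{2a_*t}\big(\|v^0\|_p+\|w^0\|_p\big). \tag{13}
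$$
This estimate uses only (H).

Let $G(\rho)=\int_{\rho_*}^\rho\mu(r)r^{-2+1/p}dr$. Then $G(\rho)_y=u^{1-1/p}z$, and $G(\rho)$ vanishes somewhere at each time. Since $\int u=L$, Hölder's inequality gives
$$
\|G(\rho)\|_\infty\le L^{1-1/p}\|z\|_p .
$$
As $G(0+)=-\infty$, the density is bounded below on bounded time intervals. Theorem A(c) gives $T^*=\infty$. ∎

## 6. Vacuum formation by comparison of particle positions

We compare the particle positions with a fixed profile whose density vanishes at the wall. Wherever the fluid lags furthest behind this profile, it must move forward at a definite speed. Yet it cannot catch up while its density at the wall is positive.

**Proposition 4.** *There are data with arbitrarily small $T^*$ in each of the following cases.*

*(i) (H) holds and $\int_0^1\mu\rho^{-2}d\rho<\infty$. The data lie in $\mathcal X_\infty$, and are $C^\infty$ if $\mu$ is.*

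*(ii) $P,\mu$ are power laws with $\gamma>1$ and $1-1/p<\alpha\le1$. The data lie in $\mathcal X_p$.*

*Proof.* In both cases (H) holds. Normalize $\theta=\int_0^\rho\mu(r)r^{-1}dr$. Then $u=U(\theta)$, where $U$ is a decreasing diffeomorphism of $(0,\infty)$.

**The profile.** In case (i) put $k=1$. In case (ii) choose $k\in(1-1/p,\alpha)$. The integral $\int_0^mU(by^k)\,dy$ is finite for every $b>0$. Indeed, $U\,d\theta=\mu\rho^{-2}d\rho$ in case (i), and $U\propto\theta^{-1/\alpha}$ in case (ii).

This integral decreases continuously from $\infty$ to $0$ as $b$ increases. Choose $b$ so that it equals $L$, and set
$$
\Theta(y)=by^k,\qquad X(y)=\int_0^yU(\Theta),\qquad c_0=\Theta'(m)>0 .
$$
Then $\Theta'\ge c_0$. Also $\Theta'$ is constant in case (i) and lies in $L^p$ in case (ii).

**The data.** Take $\zeta_\varepsilon\in C_c^\infty(0,m)$ with $0\le\zeta_\varepsilon\le1$ and $\zeta_\varepsilon\to1$ pointwise as $\varepsilon\to0$. Define
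$$
\theta^0=\lambda_\varepsilon\Big(\varepsilon+\int_0^y(3-2\zeta_\varepsilon)\Theta'\Big),\qquad v^0=2\lambda_\varepsilon\zeta_\varepsilon\Theta',
$$
where $\lambda_\varepsilon$ is fixed by $\int U(\theta^0)=L$. Then
$$
v^0\ge0,\qquad w^0=3\lambda_\varepsilon\Theta' .
$$
The bracket in $\theta^0$ is at least $\Theta$ and tends uniformly to $\Theta$. By monotonicity and dominated convergence, $\lambda_\varepsilon\to1$ and $u^0\to U(\Theta)$ in $L^1$. Hence
$$
\|x(0,\cdot)-X\|_\infty\to0. \tag{14}
$$

The functions $v^0,w^0$ are bounded in $L^2$, and $u^0$ is bounded below, uniformly in $\varepsilon$. So $\Phi(u^0)\le C(1+u^0)$, and $E(0)+W(0)$ is bounded. We may therefore take $a_*$ independent of $\varepsilon$.

**A lower bound for $v$.** We show that $v\ge-C$ for $t<\min(1,T^*)$, with $C$ independent of $\varepsilon$. In case (i) this follows from (13) with $p=\infty$.

In case (ii) we have $Dx_y=\mu=\alpha\theta$, so $\mathcal Lx=v-\alpha z$. Put
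$$
B=a_*/\alpha,\qquad f=Bx-v,\qquad M(t)=\max_{[0,t]\times[0,m]}(-v)\ge0 .
$$
By (7) and $w^0\ge0$, we have $w\ge-M(t)$. Where $f>BL$ we have $v<0$, and therefore
$$
\mathcal Lf=Bv+(a_*-a)(v-w)\le a_*M(t).
$$
On the parabolic boundary $f\le BL$. Applying (MP) to $f-BL-a_*\int_0^tM$ gives
$$
M(t)\le BL+a_*\int_0^tM .
$$
Thus $M(t)\le BLe^{a_*t}$, as required.

In both cases (7) now yields $w\ge3\lambda_\varepsilon e^{-a_*t}\Theta'-Ca_*t$. Since $\Theta'\ge c_0$, there is $t_0>0$, independent of small $\varepsilon$, such that
$$
w\ge2\Theta'\qquad\text{for }t<\min(t_0,T^*). \tag{15}
$$

**Comparison.** Let $t<\min(t_0,T^*)$ and $\chi(t,y)=x(t,y)-X(y)$. This function vanishes at $y=0$ and $y=m$. Moreover,
$$
\chi_y=U(\theta)-U(\Theta)\to-\infty\qquad\text{as }y\downarrow0 .
$$
Hence $\underline\chi(t)=\min_y\chi(t,y)$ is strictly negative and is attained in the interior.

Since $w^0$ is continuous for $y>0$, $\chi$ is $C^2$ in $y$ there. At a minimum point, $\chi_y=0$ gives $\theta=\Theta$. Then
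$$
0\le\chi_{yy}=U'(\Theta)(z-\Theta'),
$$
so $z\le\Theta'$. By (15), at that point
$$
\chi_t=v=w-z\ge\Theta'\ge c_0 .
$$

The function $\underline\chi$ is locally Lipschitz. Where it is differentiable, its derivative equals $\chi_t$ at any minimum point. Therefore
$$
0>\underline\chi(t)\ge\underline\chi(0)+c_0t .
$$
So $\min(t_0,T^*)\le|\underline\chi(0)|/c_0$, which tends to zero by (14). ∎

Propositions 3 and 4(i) prove **Theorem B**.

## 7. Vacuum at the wall for all $\alpha>1$ and $\gamma>1$

When $\alpha>\gamma$, the damping rate $a$ in (6) is unbounded near vacuum, so the proof of (15) fails. We use barriers to show that the collapse is fast enough for the total damping to remain small.

Let $P,\mu$ be power laws with $\alpha,\gamma>1$. Put
$$
\ell=\frac1{\alpha-1},\qquad \nu=\frac\mu\rho=c_\mu\rho^{\alpha-1}.
$$
In Eulerian variables,
$$
z=\ell\nu_x,\qquad \mathcal Lf=f_t+vf_x-\nu f_{xx}-(1+\ell)\nu_xf_x,\qquad \ell\nu_t=-\nu v_x\ \text{ at }x=0. \tag{16}
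$$
Also $a\propto\nu^{-(\alpha-\gamma)/(\alpha-1)}$. Because $\gamma>1$, we can fix
$$
\beta\in(0,1)\ \text{ with }\ \beta\ge\frac{\alpha-\gamma}{\alpha-1},\qquad \kappa\in(0,1-\beta).
$$
Define $b>0$ by $\int_0^L(bx/c_\mu)^\ell dx=m$.

**Proposition 5.** *There are $\eta,\omega,\varepsilon_0>0$ with the following property. Consider $C^1$ data in $\mathcal X_\infty$ such that $\varepsilon:=\nu^0(0)/b<\varepsilon_0$ and*
$$
\Big|\frac{\nu^0_x}b-1\Big|\le\frac\eta4,\qquad \frac12f_\varepsilon-\frac xL\le\frac{v^0}\omega\le f_\varepsilon,\qquad\text{where } f_\varepsilon(x)=1-\Big(\frac\varepsilon{x+\varepsilon}\Big)^{\ell+1}. \tag{17}
$$
*Then $T^*\le C\varepsilon^{1-\kappa}$. Moreover, $\nu(t,x)$ is comparable to $x+d(t)$ on $[0,T^*)\times[0,L]$, where $d(t)\downarrow0$ as $t\uparrow T^*$.*

*Proof.* We choose small constants $\eta,\omega,t_0,\varepsilon_0\le\frac12$, in this order. All constants are independent of $\varepsilon$. In Steps 1 and 2, $C$ is also independent of $\eta,\omega,t_0$.

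Define
$$
d(t)=\frac1b\min_{\tau\le t}\nu(\tau,0),\qquad s=x+d(t).
$$
Then $d\in H^1_{\rm loc}[0,T^*)$, $d(0)=\varepsilon$ and $d'\le0$. For a.e. $t$, either $d'=0$, or else $bd=\nu(t,0)$ and $\ell d'=-d\,v_x(t,0)$.

Let $T<\min(T^*,t_0)$, and suppose that on $[0,T]\times[0,L]$
$$
\Big|\frac{\nu_x}b-1\Big|\le\eta,\qquad \Big|\frac\nu{bs}-1\Big|\le\eta,\qquad \frac{|v|}b\le\eta. \tag{18}
$$
These three quantities are continuous, by (7). At $t=0$ they are at most $\eta/2$, provided $\omega\le\eta b/2$. We shall improve $\eta$ to $\eta/2$ on all of $[0,T]$.

By (6), (16) and (18),
$$
-Cs^{-\beta}\le\mathcal Lv=-az\le0. \tag{19}
$$
Regard a barrier as a function $F(s,d)$ of two variables, and put $\mathcal AF=sF_{ss}+(1+\ell)F_s$. Then (16) and (18) give
$$
\big|\mathcal LF-d'(F_s+F_d)+b\,\mathcal AF\big|\le\eta b\big((2+\ell)|F_s|+s|F_{ss}|\big). \tag{20}
$$

**Step 1: the upper barrier.** Let $F=1-(d/s)^{\ell+1}$. Direct calculation gives
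$$
F_s>0,\qquad sF_{ss}=-(\ell+2)F_s,\qquad \mathcal AF=-F_s,\qquad F_s+F_d\le0 .
$$
Since $d'\le0$, (20) yields
$$
\mathcal LF\ge b\big(1-(2\ell+4)\eta\big)F_s\ge0
$$
for small $\eta$. By (17), (19) and (MP), $v\le\omega F\le\omega$.

Both $v$ and $F$ vanish at $x=0$, so $v_x(t,0)\le\omega(\ell+1)/d$ for a.e. $t$. Hence
$$
0\le-d'\le\alpha\omega. \tag{21}
$$

**Step 2: the lower barrier.** Let
$$
H=s^\kappa+d^\kappa-2d^{\kappa+\ell}s^{-\ell}
=s^\kappa\big(1-(d/s)^{\kappa+\ell}\big)+d^\kappa\big(1-(d/s)^\ell\big).
$$
With $K=2(L+1)^\kappa$ we have $0\le H\le KF$. Further,
$$
\mathcal AH=\kappa(\kappa+\ell)s^{\kappa-1},\qquad H_s>0,\qquad H_s+s|H_{ss}|\le Cs^{\kappa-1}.
$$
The derivative
$$
H_d=d^{\kappa-1}\big(\kappa-2(\kappa+\ell)(d/s)^\ell\big)
$$
is negative only where $s\le Cd$. Thus $H_d\ge-Cs^{\kappa-1}$ everywhere.

By (20) and (21),
$$
\mathcal LH\le\big(-b\kappa(\kappa+\ell)+C\eta+C\omega\big)s^{\kappa-1}\le-c_1s^{\kappa-1},\qquad c_1=\tfrac12b\kappa(\kappa+\ell),
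$$
for small $\eta$ and $\omega$. We fix them now, requiring also that $\omega\le\eta b\min(1,\ell)/32$.

Set
$$
V=\omega\Big(\frac H{2K}-\Big(1+\frac t{t_0}\Big)\frac xL\Big).
$$
By (17) and $H\le KF$, we have $V\le v$ on the parabolic boundary. Since $|\mathcal Lx|\le C$, (19) gives
$$
\mathcal L(V-v)\le-\frac{\omega c_1}{2K}s^{\kappa-1}+Cs^{-\beta}+C-\frac{\omega x}{Lt_0}.
$$

Because $\kappa-1<-\beta<0$, the first three terms have negative sum for $s\le s_0$, where $s_0>0$ is independent of $t_0$ and $\varepsilon$. If $s\ge s_0$ and $\varepsilon\le s_0/2$, then $x\ge s_0/2$. In that region the last term dominates once $t_0$ is small. Fix such a $t_0$. Then (MP) gives
$$
v\ge V\ge-2\omega .
$$

**Step 3: the collapse rate.** Both $v$ and $V$ vanish at $x=0$. For small $\varepsilon$ and a.e. $t$, it follows that
$$
v_x(t,0)\ge\omega\Big(\frac{\kappa+2\ell}{2K}d^{\kappa-1}-\frac2L\Big)\ge c_2\ell\,d^{\kappa-1},
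$$
with $c_2>0$. So $\nu(t,0)$ is decreasing and equals $bd(t)$, and
$$
d'\le-c_2d^\kappa .
$$
Integrating, and using $\kappa+\beta<1$, we get
$$
T\le C\varepsilon^{1-\kappa},\qquad \int_0^Td^{-\beta}dt\le C\varepsilon^{1-\kappa-\beta}. \tag{22}
$$

**Step 4: closing the argument.** Along each particle path, (6), (19) and (22) give $|w-w^0|\le C\varepsilon^{1-\kappa-\beta}$. Since $\ell\nu_x=w-v$ and $|v|\le2\omega$,
$$
\Big|\frac{\nu_x}b-1\Big|\le\frac\eta4+\frac{4\omega+C\varepsilon^{1-\kappa-\beta}}{\ell b}\le\frac\eta2
$$
for small $\varepsilon$. Integrating in $x$ from $\nu(t,0)=bd$ gives $|\nu/(bs)-1|\le\eta/2$. Also $|v|/b\le\eta/2$.

By continuity, (18) holds for all $t<\min(T^*,t_0)$. Choose $\varepsilon_0$ so small that the first bound in (22) is less than $t_0$. Then $T^*\le C\varepsilon^{1-\kappa}$. Finally, Theorem A(c) and (18) force $d(t)\to0$ as $t\uparrow T^*$. ∎

**The data in (17) contain an open set.** Take
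$$
\nu^0=b\varepsilon+b_\varepsilon x,\qquad v^0=\tfrac34\omega(1-x/L)f_\varepsilon ,
$$
where $b_\varepsilon$ is fixed by the mass constraint. By the choice of $b$, we have $b_\varepsilon\to b$ as $\varepsilon\to0$. So the first inequality in (17) is strict for small $\varepsilon$.

The inequalities for $v^0$ are strict on $(0,L]$, and so are the corresponding inequalities for the first derivatives at $0$. Hence (17) holds in a $C^1$ neighbourhood of these smooth data in $\mathcal X_\infty$.

**Proof of Theorem C.** If $\alpha\le1-1/p$, then (H) holds and Proposition 3 applies. If $1-1/p<\alpha\le1$, use Proposition 4(ii). If $\alpha>1$, use Proposition 5, whose data belong to every $\mathcal X_p$. ∎

## 8. Remarks

1. In the examples above, no weak solution in the sense of [KP] exists on $[0,T]$ for $T\ge T^*$. By (4), the rescaled particle gaps $n(x_j-x_{j-1})$ are not bounded uniformly in $n$ on $[0,T^*)$. So the stability and convergence theorems of [KP] cannot be extended to all data beyond the range found here.

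2. The singularity in Proposition 5 is not caused by incompatible data. The higher compatibility conditions successively prescribe even derivatives of $v^0$, of order at least two, at the walls. They can all be imposed by a smooth perturbation that is small in $C^1$.

3. Reflecting $\rho$ evenly and $v$ oddly gives periodic solutions with $W^{1,p}\times H^1$ data that form vacuum whenever $\alpha>1-1/p$. The smooth wall data of Proposition 5 become Lipschitz data whose effective velocity jumps upward at $x=0$. This is why there is no conflict with [BH] or [CDNP]. Whether smooth periodic data can form vacuum when $\alpha>\gamma$ is not decided here.
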